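# Sakai surfaces as moduli spaces of parabolic φ-connections: all Fuchsian types, an obstruction in rank six, and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that, for small weights, the moduli space of rank three parabolic φ-connections on $\mathbb P^1$ with three poles is Sakai's $A_2^{(1)*}$-surface. We determine the corresponding moduli space for all four affine types $D_4,E_6,E_7,E_8$, every multiple of the basic rank with coprime degree, all generic weights and all exponents. The $A_1^{(1)*}$-surface occurs in rank 4. The $A_0^{(1)**}$-surface never occurs in the expected rank 6, but it does occur in rank 12. We also construct smooth projective moduli spaces of φ-connections in every even dimension, and answer Matsumoto's irreducibility question in the negative.

## 1. Introduction

### 1.1 Previous results

Inaba, Iwasaki and Saito [IIS] introduced φ-connections and realized Sakai's $D_4^{(1)}$-surface [S], including its anticanonical divisor, as their moduli space. Matsumoto [M1] did the same for the $A_2^{(1)*}$-surface, in rank 3 and degree $-2$ with small weights. He left open whether moduli spaces of φ-connections are irreducible in general.

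Boalch [B1] found the Fuchsian systems, of ranks 4 and 6, belonging to the $A_1^{(1)*}$- and $A_0^{(1)**}$-surfaces. Matsumoto [M2] recently identified their moduli spaces of connections, for suitable weights, with the *complement* of the anticanonical divisor. For Higgs bundles, see Groechenig [G] and Cao [Ca].

Rains [R1, R2] realizes Sakai's surfaces as moduli spaces of sheaves on noncommutative rational surfaces, with Lax pairs indexed by rational numbers. He also studies higher-dimensional moduli of such sheaves. Thus the existence of some modular interpretation of these surfaces is known. The problem here is to determine the φ-connection compactification of [M1], which need not be the Sakai surface.

### 1.2 Setting

Fix distinct points $t_1,\dots,t_n\in\mathbb P^1$, put $\mathbf t=\sum t_i$, and fix a row of the table.

| type | $(p_1,\dots,p_n)$ | $\ell$ | $R$ | Kodaira type | $e_{\max}$ |
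|---|---|---|---|---|---|
| $D_4$ | $(2,2,2,2)$ | 2 | $D_4^{(1)}$ | $I_0^*$ | 0 |
| $E_6$ | $(3,3,3)$ | 3 | $A_2^{(1)*}$ | $IV$ | 1 |
| $E_7$ | $(2,4,4)$ | 4 | $A_1^{(1)*}$ | $III$ | 2 |
| $E_8$ | $(2,3,6)$ | 6 | $A_0^{(1)**}$ | $II$ | 3 |

An *$R$-surface* is a smooth projective rational surface with an anticanonical divisor $D$ of the stated Kodaira type. The minimal simple normal crossing resolution of $D$ consists of $e_{\max}$ blow-ups.

Let $X$ be the orbifold $\mathbb P^1$ with a point $x_i$ of order $p_i$ over each $t_i$ [GL]. A bundle $E$ on $X$ is a bundle on $\mathbb P^1$ with flags $E|_{t_i}=l_{i,0}\supseteq\dots\supseteq l_{i,p_i}=0$. Its class in $K_0(X)$ is determined by the degree $\deg E$ on $\mathbb P^1$ and the multiplicities $m_{ij}(E)=\dim l_{ij}/l_{i,j+1}$.

The canonical bundle $\omega$ of $X$ has order $\ell$. It defines an étale cyclic cover $q:C\to X$, with $C$ of genus one. A morphism $E\to F\omega$ is a map $E\to F\otimes\Omega^1(\mathbf t)$ whose residues send $l_{ij}$ into $l_{i,j+1}$.

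Let $\mathbb A$ be the vector space of parameters $b=(\lambda,(\nu_{ij}))$. A *φ-connection* $M=(E_1,E_2,\phi,\nabla)$ with parameter $b$ consists of a morphism $\phi:E_1\to E_2$ of bundles on $X$ and a $\mathbb C$-linear map $\nabla:E_1\to E_2\otimes\Omega^1(\mathbf t)$ such that
$$\nabla(fs)=\lambda\,\phi(s)\,df+f\nabla s,\qquad(\operatorname{res}_{t_i}\nabla-\nu_{ij}\phi)\,l^{(1)}_{ij}\subset l^{(2)}_{i,j+1}.$$
For $\lambda=1$ and full flags this is the definition of [M1].

A *weight* is a pair $\alpha=(\alpha^1,\alpha^2)$ of rational vectors with $0\le\alpha^k_{i,0}<\dots<\alpha^k_{i,p_i-1}<1$. Put
$$\deg_{\alpha^k}F=\deg F+\sum\alpha^k_{ij}m_{ij}(F),\qquad\mu(F_1,F_2)=\frac{\deg_{\alpha^1}F_1+\deg_{\alpha^2}F_2}{\operatorname{rk}F_1+\operatorname{rk}F_2}.$$
The equidistant weights $j/p_i$ give the orbifold degree $\operatorname{odeg}$.

Suppose $\operatorname{rk}E_1=\operatorname{rk}E_2=r$. We call $M$ *stable* if:

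- every $(\phi,\nabla)$-invariant pair of subbundles $(F_1,F_2)$ has $\operatorname{rk}F_1\le\operatorname{rk}F_2$;
- every such pair with $0<\operatorname{rk}F_1=\operatorname{rk}F_2<r$ has $\mu(F_1,F_2)<\mu(E_1,E_2)$.

Semistability allows equality of slopes. By Lemma 2.2, this is the stability of [M1], whose parameter $\gamma$ is taken large. A weight is *generic* if all semistable objects of the given classes are stable.

Fix coprime integers $m\ge1$ and $d$. Let $v\in K_0(X)$ have rank $r=m\ell$, degree $d$ and multiplicities $r/p_i$. Put
$$f_b(F)=\lambda\deg F+\sum\nu_{ij}m_{ij}(F),\qquad B=\{b\in\mathbb A:f_b(v)=0\}.$$
The equation of $B$ is the Fuchs relation. Let $\overline{\mathcal M}\to B$ be the moduli space of stable φ-connections with $[E_1]=[E_2]=v$. Write $S_b$ for its fibre and $Y_b\subset S_b$ for the subscheme $\det\phi=0$.

### 1.3 New results

**Theorem A.** Let $\alpha$ be generic. Then $\overline{\mathcal M}\to B$ is smooth and projective, and its fibres are irreducible rational surfaces. There is an integer $0\le e\le e_{\max}$ such that the following hold for every $b\in B$.

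1. There is a morphism $\rho:S_b\to S'_b$ onto an $R$-surface $(S'_b,D_b)$, consisting of the first $e$ blow-ups of the minimal simple normal crossing resolution of $D_b$. Moreover $Y_b=m\rho^*D_b$.
2. Let $Q\subset\operatorname{Pic}S'_b$ be the affine root lattice orthogonal to the components of $D_b$. There are an isomorphism $\kappa:Q\to K_0(X)/\mathbb Zv$, independent of $b$, and 2-forms $\Omega_b$ with polar divisor $D_b$, such that
$$\int_\beta\Omega_b=f_b(\kappa\beta)\qquad(\beta\in Q).$$

In particular, all values of Sakai's root variables occur. For $\lambda\ne0$, the divisor $D_b$ is the only anticanonical divisor of $S'_b$.

**Theorem B.**

1. Let $d=1-r$. Then $e=0$ for all generic weights in an explicit nonempty open set, in types $E_6$ and $E_7$ for all $m\ge1$, and in type $E_8$ for all $m\ge2$.
2. In type $E_8$ with $m=1$, we have $e\ge1$ for every degree and every generic weight. Thus $K_{S_b}^2<0$, and $S_b$ is never a Sakai surface. The value $e=1$ is attained.

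The setting of [M1] is type $E_6$ with $m=1$, $d=-2$ and small weights. Unlike [M1, M2], we identify the surfaces by their periods and give no normal forms.

For higher dimensions, let $J=\mathcal O(x_n)/\mathcal O$.

**Theorem C.** Take $m=1$, any $N\ge1$, and equidistant weights. The moduli space of stable φ-connections with $[E_1]=Nv$ and $[E_2]=Nv+[J]$ is smooth and projective over $\mathbb A$, with irreducible fibres of dimension $2N$. In each fibre, $\{\det\phi\neq0\}$ is dense. It is the moduli space of stable parabolic $\lambda$-connections whose multiplicities are those of $Nv$, refined at $t_n$ to $(N-1,1,N,\dots,N)$.

These are the spectral types of Boalch's higher Painlevé systems [B2]. Type $D_4$ gives matrix Painlevé VI.

**Theorem D.** In the general setting of [M1] (genus $g$, $n\geq1$ poles, rank $r$, full flags, $\alpha^1=\alpha^2$), put $N=r^2(g-1)+nr(r-1)/2+1$. Suppose that $N\ge2$ and that a stable parabolic bundle of the given rank and degree exists, as it does when $g\geq2$. Then the moduli space of stable φ-connections is reducible for all exponents.

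**Credit for methods.** Section 2 adapts ideas of Álvarez-Cónsul–King [AK] and Crawley-Boevey [CB]. The use of the universal Ext complex to prove smoothness and connectedness goes back to Mukai; compare [BKR, KLS, R2]. The elliptic cover is used as in [G].

Throughout, *scaling* means the action $c\cdot(\phi,\nabla)=(\phi,c\nabla)$ of $\mathbb C^*$, which covers $b\mapsto cb$.

## 2. The moduli spaces

Fix the classes of $E_1,E_2$, of equal rank $r$.

**Lemma 2.1.** If $M$ has no invariant pair with $\operatorname{rk}F_1>\operatorname{rk}F_2$, then it has a filtration by invariant pairs of subbundles of equal rank such that, on each quotient, either $\phi$ is injective, or $\phi=0$ and $\nabla$ is injective. In particular $\operatorname{odeg}E_1\le\operatorname{odeg}E_2$. Conversely, such a filtration excludes pairs with $\operatorname{rk}F_1>\operatorname{rk}F_2$.

*Proof.* If $F_1=\ker\phi$ is nonzero, then $\nabla:F_1\to E_2\omega$ is linear. A nonzero kernel of this map gives a forbidden pair. Otherwise let $F_2$ be the saturation of $\nabla(F_1)\omega^{-1}$, divide by $(F_1,F_2)$, and repeat. The degree inequality follows from $\operatorname{odeg}\omega=0$. The converse is checked on the quotients. ∎

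For a pair $F=(F_1,F_2)$ put
$$\Theta(F)=\deg_{\alpha^1}F_1+\deg_{\alpha^2}F_2-\mu(E_1,E_2)(\operatorname{rk}F_1+\operatorname{rk}F_2),$$
$$\theta(F)=\Theta(F)+\tfrac\gamma2(\operatorname{rk}F_1-\operatorname{rk}F_2).$$

**Lemma 2.2.** The semistable objects form a bounded family. For $\gamma\gg0$, an object is stable (semistable) if and only if $\theta<0$ ($\theta\le0$) on all nonzero proper invariant pairs.

*Proof.* Let $E_k^{\ge a}$ be the sum of the summands of degree $\ge a$ on $\mathbb P^1$. If neither bundle has a summand of degree $a-1$ or $a-2$, then $F=(E_1^{\ge a},E_2^{\ge a})$ is invariant, because $\deg\Omega^1(\mathbf t)\le2$. Also $\Theta(F)\ge-c_0$, with $c_0$ depending only on the classes.

Suppose $M$ is semistable in either sense, with $\gamma>2c_0$. Each such $F$ then has $\operatorname{rk}F_1\le\operatorname{rk}F_2$, and $\Theta(F)\le0$ if the ranks are equal. The latter inequality bounds those gaps in the combined splitting type at which the ranks are equal. The other gaps are bounded by the identity
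$$\deg E_2-\deg E_1=\sum_a(\operatorname{rk}E_2^{\ge a}-\operatorname{rk}E_1^{\ge a}),$$
in which at most $4r$ terms are negative. This proves boundedness, uniformly in $\gamma$.

On this bounded family, $\Theta$ is bounded above on all pairs. The forbidden pairs produced by the algorithm of Lemma 2.1 form a bounded family, by noetherian induction, so $\Theta$ is bounded below on them. The equivalence follows. ∎

For the classes $(v,v)$, weights outside finitely many hyperplanes are generic. Indeed, for a pair of equal rank $0<r'<r$, equality of slopes is a nontrivial affine condition on $\alpha$ unless both $F_k$ have multiplicities $r'/p_i$. In that case $r'=m'\ell$, and Lemma 2.1, applied to the pair and its quotient, gives $\deg F_1=\deg F_2=d'$. Equality of slopes would give $d'/m'=d/m$, which is impossible.

Let $\mathcal D(E,F)$ be the sheaf on $\mathbb P^1$ of local φ-connections $(\phi,\nabla)$ from $E$ to $F$. Connections exist locally, so there is an exact sequence
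$$0\to\mathcal Hom(E,F\omega)\to\mathcal D(E,F)\to\mathcal Hom(E,F)\to0.\tag{1}$$

**Proposition 2.3.** If $\alpha$ is generic and $([E_1],[E_2])$ is indivisible, the stable objects have a fine moduli space, projective over $\mathbb A$.

*Proof.* Let $T$ be the canonical tilting bundle of [GL]. Coherent sheaves on $X$ are coherent modules over the sheaf $\mathcal End(T)$. By (1), $\mathcal D(T,T)$ is a bimodule over this sheaf, locally projective on both sides. Tensoring with its dual defines an exact functor $A_b$ such that
$$\operatorname{Hom}(A_bE,F)=H^0\mathcal D(E,F),\qquad0\to E\to A_bE\to E\omega^{-1}\to0.$$

Fix $\gamma$ as in Lemma 2.2. Put $T_1=T(-a)$ and $T_2=T(-a-a')$. Choose $a'\geq0$ so that $\operatorname{Ext}^1(T_2,T_1\oplus T_1\omega^{-1})=0$. Then choose $a$ so large that $\operatorname{Ext}^1(T_k,E_k)=0$ for all semistable objects, and so that the following holds:

$(*)$ Every nonzero pair $G'$ with $\operatorname{Hom}(T_k,G'_k)=0$ for $k=1,2$ has $\theta(G')<0$.

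This is possible because such $G'_k$ are bundles with $\deg G'_k\le-a\operatorname{rk}G'_k$.

Form the triangular algebra with diagonal entries $\operatorname{End}T_k$ and bimodule $\operatorname{Hom}(T_2,A_bT_1)$. These algebras form a flat family over $\mathbb A$. By tilting, a module is a pair of complexes $\mathbf G_k=G'_k[1]\oplus G_k$, with $\operatorname{Hom}(T_k,G'_k)=0=\operatorname{Ext}^1(T_k,G_k)$, together with a morphism $A_b\mathbf G_1\to\mathbf G_2$.

The pair $G'[1]$ is a submodule, with $\theta>0$ unless it vanishes. If it vanishes, the torsion subsheaves form a submodule, again with $\theta>0$ unless they vanish. So $\theta$-semistable modules are φ-connections.

Now let $M$ be a φ-connection with $\operatorname{Ext}^1(T_k,E_k)=0$. We compare the two notions of subobject.

- A submodule is a map of sheaf pairs $G\to M$ whose kernel receives no nonzero maps from the $T_k$. By $(*)$, $\theta(G)\le\theta(\operatorname{im}G)$, strictly unless the map is injective.
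- An invariant pair $F\subset M$ gives the submodule $(\operatorname{Hom}(T_k,F_k))_k$. It corresponds to a pair $G\subset F$ with $\operatorname{Hom}(T_k,F_k/G_k)=0$. By $(*)$, $\theta(F)\le\theta(G)$, strictly unless $G=F$.

Hence the two notions of (semi)stability agree. The correspondence holds in families by base change.

King [Ki] constructs the moduli space of $\theta$-semistable modules as a GIT quotient, projective over the spectrum of the invariant ring. Its stable locus is fine for an indivisible dimension vector. Our quiver has no oriented cycles, so all invariants come from $\mathbb A$. ∎

## 3. The deformation complex

For $M,M'$ with the same parameter, let $\mathbb H^i(M,M')$ be the hypercohomology of
$$\mathcal C(M,M')=\big[\mathcal Hom(E_1,E_1')\oplus\mathcal Hom(E_2,E_2')\to\mathcal D(E_1,E_2')\big],$$
with differential $(a_1,a_2)\mapsto a_2\circ(\phi,\nabla)-(\phi',\nabla')\circ a_1$. Then $\mathbb H^0=\operatorname{Hom}(M,M')$. By the usual Čech calculation, $\mathbb H^1(M,M)$ is the tangent space and $\mathbb H^2(M,M)$ contains the obstructions. In families, $R\Gamma\mathcal C$ is perfect and commutes with base change.

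By (1), its Euler characteristic is
$$\langle M,M'\rangle=\chi(E_1,E_1')+\chi(E_2,E_2')-\chi(E_1,E_2')-\chi(E_1,E_2'\omega).\tag{2}$$
Since $v\omega=v$, Serre duality gives $\chi(v,v)=0$. So (2) vanishes for the classes $(v,v)$.

**Lemma 3.1.** We have
$$\mathbb H^2(M,M')^*=\{(\psi,\partial)\in H^0\mathcal D(E_2',E_1):\ \psi\nabla'=\partial\phi',\ \ \nabla\psi=\phi\,\partial\}.$$
If $\phi$ or $\phi'$ is invertible, this space embeds in $\operatorname{Hom}(M',M)$.

*Proof.* Pair $\mathcal D(E,F)$ with $\mathcal D(F,E)$ by $\operatorname{tr}(\psi\nabla-\partial\phi)$. The operator inside the trace is linear with nilpotent residues, so the pairing takes values in $\Omega^1_{\mathbb P^1}$. On the graded pieces of (1) it gives the Serre duality pairings, up to sign. Thus $H^1\mathcal D(E,F)^*=H^0\mathcal D(F,E)$.

The pairing $\operatorname{tr}(\nabla\psi-\phi\,\partial)$ differs from the first by $\lambda\,d\operatorname{tr}(\phi\psi)$, so it induces the same duality. Now $\mathbb H^2$ is the cokernel of $H^1(\mathcal C^0)\to H^1(\mathcal C^1)$. Dualize this map, using the first pairing for $a_1$ and the second for $a_2$. This gives the formula.

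The pair $(\psi\phi',\phi\psi)$ is a morphism $M'\to M$. If it vanishes and $\phi$ or $\phi'$ is invertible, then $\psi=0$, and hence $\partial=0$. ∎

## 4. Smoothness and irreducibility

In Sections 4–7 the classes are $(v,v)$ and $\alpha$ is generic. Let $\mathcal M^\circ\subset\overline{\mathcal M}$ be the locus where $\phi$ is invertible.

**Lemma 4.1.** The map $\mathcal M^\circ\to B$ is smooth and surjective, of relative dimension 2.

*Proof.* Take $\phi=\mathrm{id}$. By Lemma 3.1, $\mathbb H^2(M,M)^*$ is spanned by $(\mathrm{id},\nabla)$, so $\dim\mathbb H^1=2$. Pairing an obstruction with this generator gives the obstruction to lifting $\operatorname{tr}\nabla$ with its prescribed residues. This vanishes by the Fuchs relation, which proves smoothness.

At $b=0$, Higgs bundles with $\nabla^\ell=1$ are the direct images $q_*V$ of bundles on $C$. Their invariant subbundles are the $q_*V'$ with $V'\subset V$. These have multiplicities $\ell\operatorname{rk}V'/p_i$ and Euler characteristic $\deg V'$. So, for every weight, stability means stability of $V$.

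Here $V$ has rank $m$ and degree $d+r$, which are coprime. By Atiyah [At], such stable bundles are parametrized by a copy of $C$. The image of $\mathcal M^\circ$ is therefore open, invariant under scaling, and contains $0$. It is all of $B$. ∎

**Proposition 4.2.** The map $\overline{\mathcal M}\to B$ is smooth, with irreducible two-dimensional fibres. For $S=S_b$, the universal complex $R\Gamma\mathcal C$ on $S\times S$ is $\Delta_*K_S^{-1}[-2]$.

*Proof.* Let $Z$ be the normalization of the closure in $S_b$ of a component of $\mathcal M_b^\circ$. For any $M\in S_b$, let $\mathcal K_M$ be the perfect complex $R\Gamma\mathcal C(M,-)$ on $Z$. By (1), its class in $K^0(Z)$ depends only on $[E_1]$ and $[E_2]$. So this class is independent of $M$.

First take $M$ in the chosen component of $\mathcal M^\circ_b$. Away from $M$, stability and Lemma 3.1 give $\mathbb H^0=\mathbb H^2=0$, so $\mathcal K_M$ is exact there by (2). At $M$, its minimal model has the form $\mathcal O\to\mathcal O^2\to\mathcal O$.

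The first map cuts out the subscheme over which $\mathrm{id}_M$ extends to the universal family. This is the reduced point, so the map is $(x,y)$ for local coordinates $x,y$. The second map is a multiple of $(y,-x)$, and the multiplier is a unit by exactness off the point. Thus $\mathcal K_M$ is a shifted skyscraper sheaf of length one. Consequently, for **every** $M\in S_b$,
$$\det\mathcal K_M\cong\mathcal O_Z,\qquad\chi(Z,\mathcal K_M)=1.$$

Now let $M$ be arbitrary, and let $\Sigma\subset Z$ be the finite set of points over $M$. Off $\Sigma$, the complex $\mathcal K_M$ is locally a map between bundles of equal rank in degrees 1 and 2. By Lemma 3.1 this map is generically invertible. Its determinant is a nonzero section of a trivial line bundle. Since $Z$ is normal and projective, this section is constant. So $\mathcal K_M$ is exact off $\Sigma$, and $\chi=1$ forces $\Sigma\ne\emptyset$. This proves irreducibility.

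The normal surface $Z$ is Cohen–Macaulay. By the acyclicity lemma, $\mathcal K_M$ has cohomology only in degree 2, and that cohomology has length one. Hence $\dim\mathbb H^2(M,M)=1$ and $\dim\mathbb H^1(M,M)=2$. As $\mathcal M^\circ$ is dense, $\overline{\mathcal M}$ has dimension $\dim B+2$ at every point. It is therefore smooth over $B$.

The local argument above now applies along the diagonal of $S\times S$. The universal complex is locally its Koszul complex, so it equals $\Delta_*L[-2]$ for a line bundle $L$. Its derived restriction to the diagonal has $\mathcal H^0=L\otimes K_S$. This is the sheaf of endomorphisms of the universal family, which is $\mathcal O_S$. ∎

Thus the lines $\mathbb H^2(M,M)$ form the relative anticanonical bundle. The map $\Omega^1_{\mathbb P^1}\to\mathcal D(E_1,E_2)$, $\eta\mapsto(0,\phi\,\eta)$, sends a generator of $H^1(\Omega^1_{\mathbb P^1})$ to an anticanonical section $s$. We normalize it so that
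$$\langle s,(\psi,\partial)\rangle=\operatorname{tr}(\psi\phi).\tag{3}$$
The endomorphism $\psi\phi$ is a scalar, so $s$ vanishes exactly where $\phi$ is not invertible. Put $\Omega=1/s$.

Scaling by $c$ identifies the deformation complexes by multiplying the second component of $\mathcal D$ by $c$. Hence
$$c^*\Omega=c\,\Omega.\tag{4}$$

## 5. The fibre over $b=0$

**Lemma 5.1.** At every point of $S_0$, either $\phi$ or $\nabla$ is invertible.

*Proof.* Pull back to $C$ and trivialize $\omega$. The form $\det(x\phi-y\nabla)$ has constant coefficients, since $\det E_1\cong\det E_2$. It is nonzero by Lemma 2.1. So the pulled-back object splits canonically according to the roots in $\mathbb P^1$. The summand for the root $y=0$ is Galois invariant, and so is the sum of the others. A stable object is indecomposable, so one of these two summands vanishes. ∎

Where $\nabla$ is invertible, write $E=E_1$ and identify $E_2=E\omega^{-1}$. The object is then a map $w=\phi:E\to E\omega^{-1}$, and $w^\ell$ is a scalar $h$. Where $\phi$ is invertible, $(\phi^{-1}\nabla)^\ell=1/h$. We obtain a morphism
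$$h:S_0\to\mathbb P^1,\qquad Y_0=m\,h^{-1}(0),\qquad h(c\cdot M)=c^{-\ell}h(M).$$

The fibre $C'=h^{-1}(1)$ is smooth by scaling, connected by the proof of Lemma 4.1, and of genus one by adjunction. Contracting $\Omega$ with the scaling vector field gives a nonzero 1-form on $C'$. By (4), $\zeta\in\mu_\ell$ multiplies this form by $\zeta$. So $\mu_\ell$ acts on $C'$ as a group of elliptic curve automorphisms, with branching orders $p_1,\dots,p_n$. Moreover
$$h^{-1}(\mathbb C^*)=(C'\times\mathbb C^*)/\mu_\ell,\qquad\zeta(z,u)=(\zeta z,\zeta u),\qquad h=u^\ell.$$

The surface $(C'\times\mathbb P^1)/\mu_\ell$ is rational, and $h$ has a section. Its singularities are of type $\frac1{p_i}(1,1)$ over $h=0$ and of type $A_{p_i-1}$ over $h=\infty$. On the minimal resolution $\widehat S$,
$$h^{-1}(0)=\ell C_0+\sum(\ell/p_i)C_i,\qquad C_i^2=-p_i,\qquad C_0^2=-\sum1/p_i.$$
After $e_{\max}$ blow-downs this fibre has the Kodaira type in the table. The fibre over $\infty$ is a tree of $1+\sum(p_i-1)$ curves of square $-2$.

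By uniqueness of the relatively minimal model, we get a morphism $\rho:S_0\to S'_0$ onto an $R$-surface, with $D_0=h^{-1}(0)$. It is an isomorphism off $D_0$, since the canonical bundle of $S_0\setminus Y_0$ is trivial. The image of $\operatorname{div}s$ is $D_0$.

**Lemma 5.2.**

1. The exceptional locus of $\rho$ is $\{w^{\ell-2}=0\}$.
2. If $h$ and $s$ vanish to orders $a$ and $k$ along a component of $Y_0$, then $\ell k\ge2a$. If equality holds, then $w^2=0$ along that component.

*Proof.* By Lemma 3.1, the fibre of $K_{S_0}$ at $(E,w)$ consists of the maps $\partial:E\to E\omega^2$ commuting with $w$. By (3), $\langle s,\partial\rangle$ is $r$ times the scalar $\partial w^2$.

The section $\partial=w^{\ell-2}$ of $K_{S_0}$ over $h^{-1}(\mathbb C)$ therefore has divisor $\rho^*D_0-\operatorname{div}s$. This is the ramification divisor of $\rho$, which proves (1).

For (2), let $\partial$ be a local generator of $K_{S_0}$. Since $\det w$ vanishes to order $ma$, the regular function $\det\partial$ vanishes to order $rk-2ma$. This number is nonnegative. If it is zero, $\partial$ is generically invertible on the component, so $w^2=0$ there. ∎

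The section $s$ vanishes on every exceptional curve of $\rho$. Therefore:

$(**)$ Each blow-up centre has multiplicity at least two on the image of $\operatorname{div}s$.

Starting from $S'_0$, there is exactly one such point at each stage until we reach $\widehat S$. There the anticanonical divisor is $2C_0+\sum C_i$. A further blow-up would be centred on $C_0$, giving $(a,k)=(\ell,1)$ or $(\ell+\ell/p_i,2)$. Both contradict Lemma 5.2. This proves Theorem A(1) for $b=0$, and defines $e$.

## 6. Proof of Theorem A

### 6.1 The surfaces

By scaling, it suffices to work over a small ball about $0\in B$. The fibres are rational, by Castelnuovo's criterion and deformation invariance.

By Kodaira's stability theorem [Ko], a $(-1)$-curve deforms uniquely and can be blown down in the family. Apply this to a $(-1)$-curve contracted by $\rho$. Its deformation meets $Y_b$, because it has degree 1 against $-K$. It has degree 0 against $Y_b$, so it lies in $Y_b$.

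Repeating $e$ times gives a smooth family $S'_b$ with $K^2=0$, compatible with scaling by $0<|c|\le1$. The section $s$ descends and defines anticanonical divisors $D_b$. The divisor $Y_b$ is the pullback of a divisor with the same support as $D_b$ and the class of $mD_b$.

An effective class on $S'_b$ is effective on every $S'_{cb}$, hence on $S'_0$. So $-K$ is nef on $S'_b$, and $D_b$ has degree zero on each of its components. It is connected, since $H^1(K)=0$, and its class is primitive. Thus $D_b$ is on Kodaira's list.

To find its type, grade functions using scaling, so that $\deg h=\ell$ and $\deg b=-1$.

*Types $E_6,E_7,E_8$.* Linearize the circle action at the singular point of $D_0$, in coordinates $(x,y,b)$. The homogeneous function $h$ defines an ordinary triple point, a tacnode or a cusp. This forces, respectively,
$$(\deg x,\deg y)=(1,1),\ (1,2),\ (2,3).\tag{5}$$
Write $s=g(x,y,b)\,\partial_x\wedge\partial_y$. By (4), $g$ is homogeneous. So $g$ is a nonzero multiple of $h$ plus terms of weighted degree greater than $\ell$ in $x,y$. Hence $D_b$ has the same singularity as $D_0$, and the same Kodaira type.

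*Type $D_4$.* At a general point of $C_0$, take coordinates $(x,u,b)$ of degrees $0,1,-1$. Now $g$ has degree 2, so $u^2$ divides $g$ and $D_b$ is nonreduced. By specialization, the sum of its multiplicities is at most 6. The only such Kodaira type is $I_0^*$.

In all cases the sums of the multiplicities of $D_b$ and $D_0$ agree, so their components correspond bijectively under specialization. In particular $Q$ is independent of $b$.

The components of $D_b$ are linearly independent in $\operatorname{Pic}S'_b$, which gives $Y_b=m\rho^*D_b$. Finally, $(**)$ holds for every $b$ and identifies the centres of $\rho$. This proves part (1).

### 6.2 The periods

Let $\mathcal E_1,\mathcal E_2$ be the universal bundles on $S_b\times X$. Define
$$\Phi=(\Phi_1,\Phi_2):K_0(S_b)\to K_0(X)^2,\qquad\Phi_k(a)=R\mathrm{pr}_{X*}(\mathcal E_k\otimes a).$$
This map is constant in $b$. Proposition 4.2 and Serre duality on $S_b$ give
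$$\langle\Phi a,\Phi a'\rangle=\chi(a,a').$$
The Euler form of a rational surface is unimodular, so $\Phi$ is a split injection.

Let $K_Q$ be the primitive sublattice of rank zero classes with $c_1\in\rho^*Q$. By counting ranks, the components of $h^{-1}(\infty)$ span $Q\otimes\mathbb Q$. Over these curves $\phi$ is invertible, so $\Phi(K_Q)$ lies in the diagonal copy of $K_0(X)$. Both lattices have rank $2+\sum(p_i-1)$, so by primitivity they coincide. Since $\Phi_1$ sends a point to $v$, it induces an isomorphism $\kappa:Q\to K_0(X)/\mathbb Zv$. By (2),
$$-\beta\cdot\beta'=\chi(\kappa\beta,\kappa\beta')+\chi(\kappa\beta',\kappa\beta).\tag{6}$$

As $H^1(D_b,\mathbb Z)=0$, we have $Q=H_2(S'_b\setminus D_b,\mathbb Z)$. The function $\Pi_\beta(b)=\int_\beta\Omega_b$ is holomorphic near $0$ and homogeneous of degree one by (4). So it is linear.

Let $\beta$ be the class of one component, or of two adjacent components, of $h^{-1}(\infty)$. We claim that, for small $b$,
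$$\Pi_\beta(b)=0\ \Longrightarrow\ f_b(\kappa\beta)=0.\tag{7}$$

In the exponential sequence relative to $D_b$, the image of $\beta\in H^2(S'_b,D_b;\mathbb Z)$ in $H^2(\mathcal O(-D_b))\cong H^2(K)\cong\mathbb C$ is a fixed nonzero multiple of $\Pi_\beta(b)$. If it vanishes, $\mathcal O(\beta)$ is trivial on $D_b$.

On $S'_0$ we have $H^1(K+\beta)=0$, because $\beta$ is represented by a connected reduced curve. This vanishing persists for small $b$. So a trivializing section on $D_b$ lifts, and $\beta$ is represented by a curve $Z_b$ disjoint from $D_b$.

Restrict the universal connection to $Z_b\times X$, twist by a sufficiently ample line bundle on $Z_b$, and push forward to $X$. We obtain a bundle representing $\kappa\beta$, carrying a $\lambda$-connection with exponents $\nu$. Its Fuchs relation is $f_b(\kappa\beta)=0$. This proves (7).

The map $b\mapsto f_b$ sends $B$ onto $\operatorname{Hom}(K_0(X)/\mathbb Zv,\mathbb C)$. So (7) gives $f_b(\kappa\beta)=c_\beta\Pi_\beta(b)$ with $c_\beta\ne0$. For adjacent components, linear independence gives $c_\beta=c_{\beta+\beta'}=c_{\beta'}$. The fibre is connected, so all these constants agree. Rescaling $\Omega$ proves part (2).

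By (6), $\kappa(D_b)$ is a nonzero rational multiple of the class of an ordinary point of $X$, on which $f_b=\lambda$. So $D_b$ has nonzero period when $\lambda\ne0$. A second anticanonical divisor would be disjoint from $D_b$ and would have period zero. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

By Lemma 5.2, $e=0$ if and only if $w^{\ell-2}\ne0$ for every stable $(E,w)$.

### 7.1 Weights with $e=0$

Let $d=1-r$. Then $\chi(E)=1$, so $E$ has a section $\sigma\ne0$. Suppose $w^{\ell-2}=0$, and let $k\le\ell-2$ be minimal with $w^k\sigma=0$. The sections $\sigma,\dots,w^{k-1}\sigma$ embed
$$G_k=\mathcal O\oplus\omega\oplus\dots\oplus\omega^{k-1}$$
in $E$, and $(G_k,G_k\omega^{-1})$ is an invariant pair. Saturating it does not lower its slope. Therefore $e=0$ whenever
$$\mu(G_k,G_k\omega^{-1})>\mu(v,v)\qquad(1\le k\le\ell-2).\tag{8}$$

These inequalities are open, so it suffices to satisfy them at a point in the closure of the weight space. To compute, let $0\le a_i<p_i$ with $a_i\equiv-j\pmod{p_i}$. Then
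$$\deg_{\alpha^k}\omega^j=\sum_i\left(\alpha^k_{i,a_i}-a_i/p_i\right).$$

In type $E_6$, take $\alpha=0$. Then (8) reads $-\frac12>-1+\frac1r$, which holds.

In the other two types take the following weights, where the bars separate the three poles.

| | $\alpha^1$ | $\alpha^2$ |
|---|---|---|
| $E_7$ | $\frac13(0,2\mid0,0,0,2\mid0,0,0,2)$ | $\frac13(0,1\mid0,1,1,1\mid0,1,1,1)$ |
| $E_8$ | $\frac1{10}(0,6\mid0,3,5\mid0,0,0,4,7,9)$ | $\frac1{10}(0,4\mid0,5,8\mid0,1,1,1,5,8)$ |

In both rows, $\deg_{\alpha^1}\omega^j=\deg_{\alpha^2}\omega^{j-1}=0$ for $0\le j\le\ell-3$. So the left side of (8) is zero. The right side is $\frac1r-\frac13$ in type $E_7$ and $\frac1r-\frac1{10}$ in type $E_8$. It is negative for $r\ge4$ and $r\ge12$ respectively. This proves part (1).

### 7.2 The obstruction in rank six

Take type $E_8$ with $m=1$, and suppose $e=0$. Let $P\in S_0$ be the cusp of $D_0$. By (5) there are homogeneous formal coordinates at $P$ with $\deg x=2$, $\deg y=3$ and $h=y^2-x^3$.

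Normalize the universal family by trivializing a graded line of the flag of $\mathcal E_1$ at $t_3$. The scaling action then lifts to the family. For each $z\in C$, the map $w$ at $z$ becomes a $6\times6$ matrix $w_z$ over $\mathbb C[x,y]$. It has degree one as an endomorphism of a graded free module, and $\det w_z$ is a nonzero multiple of the **irreducible** polynomial $y^2-x^3$.

The degrees of the six generators are the weights on the bundle $E_P$ corresponding to $P$, so they do not depend on $z$. They form an interval, because $E_P$ with its map $w$ is indecomposable. At least five degrees occur, because $w^4\ne0$ at $P$. Up to a shift there are two cases.

*Case 1: the degrees are $0,1,2,3,4,j$ with $0\le j\le4$.* For general $z$, the value of $w_z$ at $P$ has a homogeneous Jordan basis
$$\epsilon_0\mapsto\epsilon_1\mapsto\dots\mapsto\epsilon_4\mapsto0,\qquad\epsilon'\mapsto0.$$
Homogeneous row and column operations reduce $w_z$ to $I_4\oplus W$. Here $W$ is a $2\times2$ matrix vanishing at $P$, with rows indexed by $\epsilon_0,\epsilon'$ and columns by $\epsilon_4,\epsilon'$.

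The $(\epsilon',\epsilon')$ entry has degree one. It vanishes, since $\mathbb C[x,y]$ has no nonzero element of that degree. So $\det W$ is a product of two nonunits, a contradiction.

*Case 2: the degrees are $0,\dots,5$.* The entries of $w_z$ below the subdiagonal have negative degree and vanish. The subdiagonal entries are constants. If one were zero, $w_z$ would be block triangular, and its determinant would have two factors of positive degree. So all of them are nonzero, for every $z$.

It follows that $E_P=\bigoplus_{k=0}^5F\omega^k$ for a line bundle $F$, with $w$ the shift. Add to $w$ the map $\varepsilon:F\omega^5\to F\omega^{-1}$, where $\varepsilon\in\mathbb C$. By openness of stability, this gives a curve germ through $P$ on which $h=\varepsilon$. That contradicts $dh(P)=0$.

Thus $e\ge1$.

Finally, take $d=-5$ and small generic weights. At $\alpha=0$, the left side of (8) is $-\frac12$ for $k=1$ and $-\frac34$ for $k=2$. Both exceed $\mu(v,v)=-\frac56$. As in §7.1, no stable object has $w^2=0$.

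The second exceptional curve over a cusp has $(a,k)=(3,1)$ in the notation of Lemma 5.2, so $w^2$ would vanish on it. Hence $e=1$. ∎

## 8. Higher dimensions

### Proof of Theorem C

Here $\operatorname{odeg}v=\chi(v)$ is an integer. The integer
$$\ell(\operatorname{odeg}E_1+\operatorname{odeg}E_2)=2N\ell\chi(v)+1$$
is coprime to the rank $N\ell$. So the equidistant weights are generic, and Proposition 2.3 applies. Formula (2) gives $\langle M,M'\rangle=1-2N$.

*Smoothness.* Let $M,M'$ be stable, with $b=0$. Their pullbacks to $C$ are $\theta$-semistable for all large $\gamma$, since the maximal destabilizing subobject is unique and descends. By coprimality they are stable. So every nonzero morphism between the pullbacks is an isomorphism.

Let $(\psi,\partial)\in\mathbb H^2(M,M')^*$. By Lemma 3.1, the pairs
$$(\psi\phi',\phi\psi),\qquad(\psi\nabla',\nabla\psi),\qquad(\partial\nabla',\nabla\partial)$$
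are morphisms $q^*M'\to q^*M$. None is an isomorphism, because its first component factors through $q^*E_2'$, which has the same rank as $q^*E_1'$ and larger degree. So all three vanish.

Thus $\psi$ and $\partial$ kill the images of $\phi'$ and $\nabla'$. These images generically span $E_2'$, by stability. Hence $\mathbb H^2(M,M')=0$.

By semicontinuity, properness and scaling, $\mathbb H^2(M,M)=0$ for every $b$. The moduli space is therefore smooth over $\mathbb A$, of relative dimension $2N$.

*Connectedness.* Let $Z$ be a component of the fibre over $0$, and let $M$ be any point of that fibre. On $Z$, the complex $R\Gamma\mathcal C(M,-)$ is a map of bundles $V^0\to V^1$ with $\operatorname{rk}V^1-\operatorname{rk}V^0=2N-1$. Its degeneracy scheme is the reduced point $M$ if $M\in Z$, and is empty otherwise.

By Porteous' formula, $c_{2N}(V^1-V^0)$ is respectively 1 or 0. But the $K$-class of the complex is independent of $M$. So every $M$ lies in $Z$. All fibres are then connected, since the family is smooth and proper.

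*The open part.* The underlying bundles of $E_1$ and $E_2$ have the same degree. If $\det\phi\ne0$, then $\phi$ identifies them. It also identifies all flag subspaces, except for one inclusion $l^{(1)}_{n,1}\subset l^{(2)}_{n,1}$ of codimension one.

Merging the two flags gives the multiplicities $(N-1,1,N,\dots,N)$. The residue preserves the merged flag, and its eigenvalue on the new line is determined by the Fuchs relation. This construction is reversible, also in families. Stability becomes ordinary parabolic stability, with weights $(0,\frac1{2\ell},\frac1\ell,\dots,\frac{\ell-1}\ell)$ at $t_n$.

It remains to find one point of the open part over $b=0$, since smoothness and scaling then give one over every $b$. Take $E_1=\bigoplus_{a=1}^Nq_*V_a$, with $V_a$ line bundles of degree $\chi(v)$. Give the summands the tautological Higgs fields multiplied by constants $c_a$, with the $c_a^\ell$ distinct and nonzero.

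Let $E_2$ be an extension of $J$ by $E_1$ whose class is nonzero in each $\operatorname{Ext}^1(J,q_*V_a)\cong\mathbb C$. Let $\phi$ be the inclusion, and $\nabla$ its composite with the Higgs field.

In a proper invariant pair of equal rank, $F_1$ is a partial sum of the $q_*V_a$. By the choice of extension it is saturated in $E_2$, so $F_2=F_1$. The slope of this pair is $\chi(v)/\ell<\mu(E_1,E_2)$. The object is therefore stable. ∎

### Proof of Theorem D

Use the orbifold of genus $g$ with $n$ points of order $r$. If $E$ has full flags and degree $d$, then $E\omega$ has full flags and degree $d+k$, where
$$k=r(2g-2)+n(r-1)=2(N-1)/r>0.$$

Consider inclusions $E_1\subset E_2\omega$ with $E_1,E_2$ of degree $d$, whose cokernel is a sum of $k$ skyscraper sheaves at distinct unmarked points. They form an irreducible stack. Each of its two projections to the irreducible stack of bundles with flags is surjective, with fibres of dimension $rk$. So on a dense open substack both $E_1$ and $E_2$ are stable.

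Put $\phi=0$ and let $\nabla$ be the inclusion. This is a φ-connection for every $\nu$. It is stable, because $\nabla$ is injective and the two bundles are stable of the same slope. Distinct inclusions give nonisomorphic objects, since $E_2$ has only scalar automorphisms. Stable parabolic bundles depend on $N$ parameters, so the closed locus $\{\phi=0\}$ has dimension at least
$$N+rk=3N-2\ge2N.$$

The open locus where $\phi$ is invertible has dimension $2N$ [In, Theorem 2.1]. It is nonempty: on a stable parabolic bundle, the obstruction to a connection is detected by its trace, and vanishes by the Fuchs relation. An irreducible scheme of dimension $2N$ has no proper closed subset of dimension $\ge2N$. ∎

## References

- [AK] L. Álvarez-Cónsul, A. King, *A functorial construction of moduli of sheaves*, Invent. Math. 168 (2007).
- [At] M. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. 7 (1957).
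- [B1] P. Boalch, *Quivers and difference Painlevé equations*, arXiv:0706.2634.
- [B2] P. Boalch, *Simply-laced isomonodromy systems*, Publ. Math. IHÉS 116 (2012).
- [BKR] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001).
- [Ca] S. Cao, *Asymptotics of Hitchin metrics and modularity of exceptional ALG gravitational instantons*, arXiv:2611.25655.
- [CB] W. Crawley-Boevey, *Connections for weighted projective lines*, J. Pure Appl. Algebra 215 (2011).
- [G] M. Groechenig, *Hilbert schemes as moduli of Higgs bundles and local systems*, IMRN (2014).
- [GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273 (1987).
- [IIS] M. Inaba, K. Iwasaki, M.-H. Saito, *Moduli of stable parabolic connections, Riemann–Hilbert correspondence and geometry of Painlevé equation of type VI*, Parts I and II, arXiv:math/0309342 and math/0605025.
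- [In] M. Inaba, *Moduli of parabolic connections on curves and the Riemann–Hilbert correspondence*, J. Algebraic Geom. 22 (2013).
- [Ki] A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).
- [KLS] D. Kaledin, M. Lehn, C. Sorger, *Singular symplectic moduli spaces*, Invent. Math. 164 (2006).
- [Ko] K. Kodaira, *On stability of compact submanifolds of complex manifolds*, Amer. J. Math. 85 (1963).
- [M1] T. Matsumoto, *Moduli space of rank three logarithmic connections on the projective line with three poles*, arXiv:2311.10071.
- [M2] T. Matsumoto, *Moduli spaces of logarithmic connections associated with difference Painlevé equations of type $E_n^{(1)}$*, arXiv:2610.29698.
- [R1] E. Rains, *The birational geometry of noncommutative surfaces*, arXiv:1907.11301.
- [R2] E. Rains, *The (noncommutative) geometry of difference equations*, arXiv:2504.16187.
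- [S] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. 220 (2001).
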